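\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{ass}[pro]{Assertion}
\newtheorem{cor}[pro]{Corollary}
\newtheorem*{qthm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{dfns}[pro]{Definitions}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\del}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}

\title[Degeneration of Heegaard genus for fibered manifolds]
{Degeneration of Heegaard genus and normal generation for fibered
manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
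Let $M$ be a closed hyperbolic 3-manifold, or a hyperbolic knot
exterior, that fibers with a fiber of genus $g$ (with connected
boundary in the second case). The fibration gives a standard Heegaard
splitting of genus $2g+1$. We show that this splitting always
destabilizes to one of genus at most $\Lambda\,\vol(M)$, where
$\Lambda$ is a universal constant. We also show that the monodromy
normally generates the mapping class group as soon as
$$g > \Lambda\,\vol(M).$$
Both bounds are sharp up to the constant. In particular, all but
finitely many monodromies of a closed hyperbolic 3-manifold are normal
generators. Baik, Kin, Shin and Wu had proved this for 2-dimensional
slices of a fibered cone.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the degeneration of Heegaard genus
under gluing. When a manifold is assembled from pieces, splittings of
the pieces combine to give a splitting of the whole. One would like to
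know when this splitting is wasteful, and by how much. For the
exterior of a connected sum of knots the gluing is along an annulus.
There a \emph{primitive meridian} in one summand forces the genus to
drop, and Morimoto conjectured that nothing else does. Kobayashi and
Rieck \cite{KR02} proved this for m-small knots and bounded the drop.
In general the conjecture is false \cite{KR08,LQ}.

We study the corresponding questions when the gluing is along a fiber.
Let $F$ be a compact, connected, oriented surface of genus $g \geq 1$,
let $\phi:F \to F$ be an orientation preserving homeomorphism, and let
$$M = F \times [0,1] \,/\, (x,1) \sim (\phi(x),0).$$
If $\del F$ is empty or connected, $M$ has a \emph{standard} Heegaard
splitting of genus $2g+1$ (see the next section). For the exterior of
a fibered knot this is the tunnel system formed by $2g$ arcs that cut
a fiber into a disk.

The standard splitting has minimal genus when $\phi$ moves every curve
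far enough in the curve complex (Bachman and Schleimer \cite{BS}; see
also Souto \cite{So}). At the other extreme, there are bundles of
Heegaard genus two with fibers of arbitrarily large genus, which were
described by Johnson \cite{Jo}. The role of the primitive meridian is
played here by the following.

\begin{dfn}
\label{dfn:pair}
A \emph{primitive pair} for $\phi$ is a pair of simple closed curves
$\alpha,\beta \subset F$ that cross exactly once, and such that
$\alpha$ is disjoint from some curve isotopic to $\phi(\beta)$.
\end{dfn}

\begin{rmk}
If $(\alpha,\beta)$ is a primitive pair for $\phi^{-1}$, then
$(\beta,\alpha)$ is one for $\phi$.
\end{rmk}

A primitive pair guarantees a degeneration. It also has an algebraic
consequence, which is a form of the well-suited curve criterion of
Lanier and Margalit \cite{LM}. We write $\Mod(F)$ for the mapping
class group, treating boundary components as punctures, and $\PMod(F)$
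for the subgroup that fixes each of them. The two groups agree if
$\del F$ is empty or connected.

\begin{ass}
\label{sufficient}
Suppose that $\phi$ has a primitive pair.
\begin{enumerate}
\item If $F$ is closed, the standard splitting of $M$ is stabilized.
\item If $g \geq 3$, the normal closure of $\phi$ in $\Mod(F)$
contains $\PMod(F)$.
\end{enumerate}
\end{ass}

The short proof is given in Section~\ref{sec:background}. Before
stating the results we fix a measure of the size of $M$.

\begin{dfn}
\label{dfn:t}
Let $t(M)$ be the least number of tetrahedra needed to triangulate the
exterior $X$ of a link in $M$, where the link may be empty and $X$ is
required to be irreducible.
\end{dfn}

By a theorem of J\o rgensen and Thurston, proved in detail by
Kobayashi and Rieck \cite{KR11}, there is a universal constant $K$
with $t(M) \leq K\,\vol(M)$ whenever the interior of $M$ is
hyperbolic. Throughout we set $\Lambda = 3000K$.

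The first of our two results is numerical.

\begin{thm}[The Numerical Theorem]
\label{thm:numerical}
Suppose that $\del F$ is empty or connected. Then the standard
splitting of $M$ is obtained, by zero or more stabilizations, from a
splitting of genus at most $3000\,t(M)$. If $M$ is hyperbolic, this
genus is at most $\Lambda\,\vol(M)$.
\end{thm}

\begin{rmk}
That the Heegaard genus of $M$ is at most linear in $t(M)$ is
elementary. The content of the theorem is that the standard splitting
itself destabilizes that far. A splitting of very large genus need not
destabilize at all, as the examples of Casson and Gordon show (see
\cite{MSS}).
\end{rmk}

A single manifold can fiber in infinitely many ways. For a fixed
manifold the theorem takes the following form.

\begin{qthm}[The Numerical Theorem (\ref{thm:numerical}) version 2]
Let $M$ be a closed hyperbolic 3-manifold. After excluding finitely
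many fibrations, any two fibrations of $M$ with fibers of the same
genus have isotopic standard splittings.
\end{qthm}

The second result is algebraic. Lanier and Margalit \cite{LM} proved
that a pseudo-Anosov map of a closed surface of genus at least three
normally generates the mapping class group if its stretch factor is at
most $\sqrt 2$. Baik, Kin, Shin and Wu \cite{BKSW} proved that in any
2-dimensional slice of a fibered cone all but finitely many
monodromies are normal generators. They left open the case of the
whole cone. We settle it, with a bound that is uniform over all
manifolds.

\begin{thm}[The Normal Generation Theorem]
\label{thm:normal}
If $g > 16\,t(M)$, then the normal closure of $\phi$ in $\Mod(F)$
contains $\PMod(F)$. In particular, if $\phi$ is a pseudo-Anosov map
of a closed surface of genus $g$ and
$$g > \Lambda\,\vol(M),$$
then $\phi$ normally generates $\Mod(F)$.
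\end{thm}

Thus a pseudo-Anosov map lying in \emph{any} proper normal subgroup of
the mapping class group of a closed surface of genus $g$ has a mapping
torus of volume at least $g/\Lambda$. For the Torelli group a bound of
this kind follows from homology, since the first Betti number of $M$
is then $2g+1$. For a general normal subgroup homology gives no
information. This theorem also has a second version.

\begin{qthm}[The Normal Generation Theorem (\ref{thm:normal}) version 2]
Let $M$ be a closed hyperbolic 3-manifold. After excluding finitely
many fibrations, the monodromy of every fibration of $M$ normally
generates the mapping class group of its fiber.
\end{qthm}

Theorem~\ref{thm:normal} follows from the next theorem, and
Theorem~\ref{thm:numerical} from a refinement of its proof.

\begin{thm}[The Primitive Pair Theorem]
\label{thm:basic}
If $g > 16\,t(M)$, then $\phi$ has a primitive pair.
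\end{thm}

The idea that a normal surface of large genus consists mostly of
parallel disks goes back to Kneser. It was applied to Heegaard
surfaces by Schleimer \cite{Sc}, and by Kobayashi and Rieck
\cite{KR14}, to find disjoint curves. We need curves that cross
exactly once. We find them by combining Kneser's idea with the
classical decomposition of a graph on a surface into a tree, a dual
tree and $2g$ further edges (see \cite{Ep}). The new point is to
choose both trees greedily, in the order in which parallel normal arcs
are stacked.

\begin{rmk}
We prove nothing further about connected sums. We also do not know
whether the Heegaard genus of $M$ can replace $t(M)$ in these
theorems.
\end{rmk}

\section{Background}
\label{sec:background}

All manifolds are compact and orientable, and fibers are connected. A
\emph{Heegaard splitting} of $M$ is a decomposition $M = V \cup W$
into two compression bodies that meet in their common positive
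boundary. A \emph{meridian disk} of $V$ or of $W$ is a properly
embedded disk with boundary on that surface. The splitting is
\emph{stabilized} if meridian disks $D \subset V$ and $E \subset W$
meet in exactly one point. In that case cutting $W$ along $E$, and
adding a neighborhood of $E$ to $V$, gives a Heegaard splitting of
genus one less. We write $\Sigma + k$ for the result of stabilizing a
splitting $\Sigma$ a total of $k$ times. It is well defined up to
isotopy.

We use two facts about stabilization. The first follows from the
classification of Heegaard splittings of compression bodies, due to
Scharlemann and Thompson \cite{ST}.

\begin{lem}
\label{lem:ST}
Let $\Sigma$ and $\Sigma'$ be Heegaard splittings of $M$. If one side
of $\Sigma$ is obtained from the corresponding side of $\Sigma'$ by
attaching $k$ one-handles, then $\Sigma = \Sigma' + k$.
\end{lem}

\begin{lem}
\label{lem:triangular}
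Let $M = V \cup W$ be a Heegaard splitting. Let $D_1,\dots,D_m$ be
disjoint meridian disks of $V$, and $E_1,\dots,E_m$ disjoint meridian
disks of $W$. Suppose that $D_i \cap E_i$ is one point for every $i$,
and that $D_i \cap E_j = \emptyset$ for $i>j$. Then cutting $W$ along
all the $E_j$ gives a Heegaard splitting.
\end{lem}

\begin{proof}
Cutting along $E_1$ is a destabilization. The disks with index greater
than one are disjoint from $E_1$, so they survive, and we continue by
induction.
\end{proof}

Now suppose that $\del F$ is empty or connected. Let $A \subset F$ be
a disk if $F$ is closed, and a collar of $\del F$ otherwise. Let $B
\subset F$ be a union of $s \geq 1$ disjoint disks such that $A$
misses $B \cup \phi(B)$. Put
$$V = \bigl(\overline{F \setminus A} \times [0,\tfrac12]\bigr) \cup
\bigl(B \times [\tfrac12,1]\bigr), \qquad W = \overline{M \setminus
V}.$$
This is a Heegaard splitting of genus $2g+s$, which we denote by
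$\Sigma(B)$. For $s=1$ it is the \emph{standard splitting}. Up to
isotopy the standard splitting depends only on the fibration.

Let $a$ be a proper arc in $\overline{F \setminus A}$ that misses $B
\cup \phi(B)$. Then $D(a) = a \times [0,\frac12]$ is a meridian disk
of $V$. Let $b$ be a proper arc in $\overline{F \setminus B}$ with
ends on $\del B$, such that $b \cup \phi(b)$ misses $A$. Then $E(b) =
b \times [\frac12,1]$ is a meridian disk of $W$. These disks can meet
only at the levels $\frac12$ and $0$, so
\begin{equation}
\label{equ:intersection}
|D(a) \cap E(b)| = |a \cap b| + |a \cap \phi(b)|.
\end{equation}

\begin{proof}[Proof of Assertion \ref{sufficient}]
(1) Isotope $\phi$ so that $\alpha \cap \phi(\beta) = \emptyset$. Take
for $A$ a small disk centered on $\alpha$ and for $B$ a small disk
centered on $\beta$, both away from the crossing point. Let $a$ be the
part of $\alpha$ outside $A$, and $b$ the part of $\beta$ outside $B$.
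By (\ref{equ:intersection}), $D(a)$ and $E(b)$ meet in one point.

(2) Let $Q$ be the quotient of $\Mod(F)$ by the normal closure of
$\phi$, and write $T_c$ for the image in $Q$ of the Dehn twist about
$c$. Then $T_{\phi(\beta)} = T_\beta$, so $T_\alpha$ commutes with
$T_\beta$. The braid relation $T_\alpha T_\beta T_\alpha = T_\beta
T_\alpha T_\beta$ now gives $T_\alpha = T_\beta$.

The remaining facts used here are in \cite[Chapters 1, 4 and 5]{FM}.
Any two curves that cross once are the image of $\alpha,\beta$ under
an element of $\Mod(F)$, so their twists are also equal in $Q$. Any
two nonseparating curves are joined by a chain in which consecutive
curves cross once. Hence all nonseparating twists have the same image
$T \in Q$. Since $g \geq 3$, there is a lantern relation involving
only nonseparating curves. It reads $T^4 = T^3$, so $T=1$. Finally,
nonseparating twists generate $\PMod(F)$.
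\end{proof}

We record the form of the J\o rgensen--Thurston theorem that we use.

\begin{thm}[\cite{KR11}]
\label{thm:JT}
There is a constant $K$ with the following property. Every complete
hyperbolic 3-manifold $M$ of finite volume contains a possibly empty
link of closed geodesics whose exterior, with the cusps truncated, can
be triangulated with at most $K\,\vol(M)$ tetrahedra.
\end{thm}

This exterior is irreducible, because $M$ is irreducible and a closed
geodesic does not lie in a ball. Hence $t(M) \leq K\,\vol(M)$, as
stated in the introduction.

\section{basic constructions}
\label{sec:basic}

Fix a link $L \subset M$ whose exterior $X$ is irreducible and is
triangulated with $t = t(M)$ tetrahedra. We identify $F$ with a fiber
in $M$.

\begin{lem}
\label{lem:normal}
After an isotopy, $F$ meets the tubular neighborhood of $L$ in
meridian disks, and $F^\circ = F \cap X$ is a normal surface.
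\end{lem}

\begin{proof}
Isotope $F$ to meet the neighborhood of $L$ in as few meridian disks
as possible. Suppose that $F^\circ$ has a compressing disk. Since $F$
is incompressible, its boundary bounds a disk in $F$, and that disk
meets $L$. The two disks bound a ball in $M$, and an isotopy across
this ball reduces $|F \cap L|$. So $F^\circ$ is incompressible in $X$.

The surface $F^\circ$ is connected and two-sided, and has positive
genus. Since $X$ is irreducible and $\del X$ consists of tori, it
follows that $F^\circ$ is boundary incompressible. It also follows
that $X$ is not a solid torus, so $\del X$ is incompressible. By
Haken's normalization procedure $F^\circ$ is isotopic in $X$ to a
normal surface, and this isotopy extends to $M$.
\end{proof}

The surface $F^\circ$ has genus $g$ and a cell structure. Its
\emph{vertices} are its intersections with the 1-skeleton of $X$, its
\emph{edges} are its normal arcs, and its \emph{faces} are its normal
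disks. From now on these three words refer to $F^\circ$. An edge is a
\emph{boundary edge} if it lies in $\del X$, and an \emph{interior
edge} otherwise.

Let $G$ be the 1-skeleton of $F^\circ$. Let $G^*$ be the dual graph,
with a node in each face and an arc crossing each interior edge. We
name an arc of $G^*$ by the edge that it crosses. A cycle of $G$ and a
cycle of $G^*$ then cross once for each edge that they share.

Let $v$, $f$, $e_\del$ and $e_{\rm int}$ be the numbers of vertices,
faces, boundary edges and interior edges. Let $n$ be the number of
components of $\del F^\circ$. The graph formed by all the vertices and
the boundary edges has $v - e_\del + n$ components. Since
$\chi(F^\circ) = 2-2g-n$, we have
\begin{equation}
\label{equ:euler}
e_{\rm int} - (v - e_\del + n - 1) - (f-1) = 2g.
\end{equation}

\begin{dfns}
\label{dfn:stack}
\mbox{}
\begin{enumerate}
\item A \emph{stack} is the set of all edges of one normal type in one
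triangle of $X$. Its members are parallel arcs, and consecutive ones
are called \emph{neighbors}.
\item A face is \emph{outermost} if it is the first or the last normal
disk of its type in its tetrahedron.
\item An edge is \emph{bad} if it is a side of an outermost face, and
\emph{good} otherwise.
\end{enumerate}
\end{dfns}

There are at most $12t$ stacks. Each tetrahedron contains at most four
types of triangles and one type of quadrilateral. So there are at most
$2(4 \cdot 3 + 4)t = 32t$ bad edges.

We order the edges once and for all. List the stacks, beginning with
those that lie in $\del X$, and list the edges of each stack in the
order in which they are stacked, starting from either end.

Choose a normal direction for $F$, and call the side to which it
points \emph{positive}. A good edge has a neighbor on each side, and
so does each face that contains it. Hence a subgraph of $G$ or of
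$G^*$ that consists of good edges can be \emph{pushed} in the normal
direction, through the product regions between parallel normal disks,
until it next meets $F$. Pushing takes each edge to one of its
neighbors, and takes closed paths to closed paths.

Since $F$ is two-sided, a connected subgraph lands entirely on one
side of $F$. On such a subgraph pushing is injective, because the
landing side determines where a point came from. Now $M$ cut along $F$
is $F \times I$. This gives two possibilities for a cycle $c$ and its
push $c'$:
\begin{enumerate}
\item[(P)] $c$ lands on the positive side, and $c'$ is homotopic to
$c$ in $F$;
\item[(N)] $c$ lands on the negative side, and $c'$ is homotopic to
$\phi^{\pm 1}(c)$. The sign depends only on the normal direction.
\end{enumerate}

We can now prove the following.

\begin{qthm}[\ref{thm:basic}]
If $g > 16\,t(M)$, then $\phi$ has a primitive pair.
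\end{qthm}

\begin{proof}
We look for a good interior edge $e$ with two properties:
\begin{enumerate}
\item[(a)] the endpoints of $e$ are joined in $G$ by good edges
earlier than $e$;
\item[(b)] the faces on the two sides of $e$ are joined in $G^*$ by
good edges later than $e$.
\end{enumerate}
Let $k_\del$ and $k_{\rm int}$ be the numbers of bad boundary edges
and bad interior edges. The vertices and the good boundary edges form
a graph with at most $v - e_\del + n + k_\del$ components. Add the
good interior edges to it in increasing order. Each one that fails (a)
lowers the number of components, so at most $v - e_\del + n + k_\del -
1$ of them fail (a). Adding them to the nodes of $G^*$ in decreasing
order, we see in the same way that at most $f-1$ of them fail (b). By
(\ref{equ:euler}), the number of good interior edges with both
properties is at least
$$2g - k_\del - k_{\rm int} \geq 2g - 32t > 0.$$

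Fix such an edge $e$. By (a), $e$ is the last edge of a simple cycle
$\alpha \subset G$ of good edges. By (b), $e$ is the first edge of a
simple cycle $\beta \subset G^*$ of good edges. They share only $e$,
so they cross exactly once. Choose the normal direction so that $e$ is
pushed to its later neighbor $e^+$. Let $\alpha'$ and $\beta'$ be the
pushes of $\alpha$ and $\beta$. Since the cycles meet, they land on
the same side of $F$. We consider two cases.

\begin{description}
\item[Case One: they land on the positive side] We show that this is
impossible. Orient $\alpha$ and $\beta$. By (P), the algebraic
intersection numbers satisfy $\alpha' \cdot \beta' = \alpha \cdot
\beta = \pm 1$. On the other hand pushing is injective on $\alpha \cup
\beta$, so $\alpha'$ and $\beta'$ cross only on $e^+$. Near the
crossing, pushing identifies the two ends of a product region that
lies on the positive side of both ends. It therefore reverses the
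orientation of $F$. Hence $\alpha' \cdot \beta' = -\alpha \cdot
\beta$, a contradiction.

\item[Case Two: they land on the negative side] By (N), the simple
closed curve $\beta'$ is isotopic to $\phi^{\pm 1}(\beta)$. We claim
that every edge of $\beta'$ is later than $e$. The edge $e$ is pushed
to $e^+$. Any other edge of $\beta$ is later than $e$ and is pushed to
a neighbor. That neighbor is later than $e$ unless $e^+$ is pushed
back to $e$. But the region between $e$ and $e^+$ lies on the negative
side of $e^+$, so $e^+$ is pushed away from $e$. This proves the
claim.

No edge of $\alpha$ is later than $e$, so $\alpha \cap \beta' =
\emptyset$. If $\alpha$ runs along $\del F$, move it slightly into the
interior. Then $(\alpha,\beta)$ is a primitive pair for $\phi$ or for
$\phi^{-1}$, and either suffices.
\end{description}
\end{proof}

\section{numerical bounds}
\label{sec:numerical}

To destabilize many times we need many pairs of curves, and they must
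be joined to the sets $A$ and $B$ without creating new intersections.
For this we use spanning trees that are almost invariant under
pushing.

Let $\TT$ be the set of edges whose endpoints are not joined in $G$ by
earlier edges. Let $\TT^*$ be the set of interior edges whose two
faces are not joined in $G^*$ by later edges. These are spanning trees
of $G$ and of $G^*$. Since boundary edges come first, $\TT$ contains
all but one edge of each component of $\del F^\circ$. Let $\LL$ be the
set of interior edges that belong to neither tree.

\begin{lem}
\label{lem:trees}
The sets $\TT$ and $\TT^*$ are disjoint, and $|\LL| = 2g$.
\end{lem}

\begin{proof}
Let $e \in \TT$ be an interior edge. Let $U$ be the set of vertices
joined to one endpoint of $e$ by earlier edges. Consider the edges
with exactly one endpoint in $U$. The first of them is $e$, so they
are all interior. The boundary of every face passes an even number of
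times over these edges, so they form a mod 2 cycle in $G^*$. Hence the
two faces of $e$ are joined by later edges, and $e \notin \TT^*$.

The tree $\TT$ has $v - e_\del + n - 1$ interior edges and $\TT^*$ has
$f-1$ edges. Now apply (\ref{equ:euler}).
\end{proof}

A \emph{jump} of a set of edges is a pair of neighbors of which
exactly one belongs to the set.

\begin{lem}
\label{lem:jumps}
Each of $\TT$ and $\TT^*$ has at most $140t$ jumps.
\end{lem}

\begin{proof}
Let $\TT'$ be the set of good edges whose endpoints are not joined by
earlier good edges. It is a forest, so $|\TT'| \leq |\TT|$. It
contains every good edge of $\TT$. Therefore
$$|\TT' \setminus \TT| \leq |\TT \setminus \TT'| \leq 32t.$$

Let $e$ be a good edge that is not in $\TT'$, and let $e^+$ be its
later neighbor. Then $e$ is the last edge of a simple cycle of good
edges. Push this cycle in the direction that takes $e$ to $e^+$. Each
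of its other edges is earlier than $e$, and so is taken to an edge
earlier than $e^+$. Thus the endpoints of $e^+$ are joined by earlier
edges, and $e^+ \notin \TT$.

Consequently, if $e \notin \TT$ and $e^+ \in \TT$, then $e$ is bad or
lies in $\TT' \setminus \TT$. There are at most $64t$ jumps of this
kind. Along a stack they alternate with jumps of the opposite kind,
and there are at most $12t$ stacks. So $\TT$ has at most $2 \cdot 64t
+ 12t = 140t$ jumps.

The same argument applies to $\TT^*$, with $G^*$ in place of $G$ and
with the order reversed.
\end{proof}

Call an interior edge \emph{regular} if it is good and both of its
neighbors lie in the same one of the sets $\TT$, $\TT^*$, $\LL$ as it
does. By Lemma~\ref{lem:jumps}, the number of interior edges that are
not regular is at most
$$r = 32t + 2 \cdot 280t = 592t.$$

The regular edges of $\TT^*$ form a forest on the nodes of $G^*$, with
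at most $r+1$ components. Add regular edges of $\LL$ to this forest
for as long as this can be done without creating a cycle. Let $\EE$ be
the set of added edges and let $\FF$ be the resulting forest. Then
$|\EE| \leq r$. Let $\LL_0$ be the set of regular edges of $\LL$ that
neither lie in $\EE$ nor have a neighbor in $\EE$. The construction
gives:
\begin{enumerate}
\item[(i)] $|\LL_0| \geq 2g - 4r$;
\item[(ii)] each edge of $\LL_0$, regarded as an arc of $G^*$, has
both ends in the same component of $\FF$;
\item[(iii)] no neighbor of an edge of $\FF$ lies in $\TT \cup \LL_0$;
\item[(iv)] no neighbor of an edge of $\LL_0$ lies in $\TT$.
\end{enumerate}

Let $\FF_1,\dots,\FF_s$ be the components of $\FF$ that contain the
ends of at least one edge of $\LL_0$. Thus $s \leq r+1$. Let $\LL_j
\neq \emptyset$ be the set of edges of $\LL_0$ with ends in $\FF_j$.
Let $Y_j \subset F$ be a thin regular neighborhood of the graph $\FF_j
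\cup \LL_j \subset G^*$, and let $Y = \bigcup_j Y_j$. We now take the
normal direction to be that of increasing $[0,1]$-coordinate, and we
denote pushing by $p$. It is defined on $Y$.

\begin{lem}
\label{lem:vertical}
Every $Y_j$ lands on the negative side of $F$. After an isotopy of
$\phi$, we have $\phi = p$ on $Y$.
\end{lem}

\begin{proof}
Choose $e \in \LL_j$. Let $\alpha$ be the cycle of $\TT \cup \{e\}$ in
$G$, and $\beta$ the cycle of $\FF_j \cup \{e\}$ in $G^*$. They cross
once. By (iii) and (iv), and since $p(e) \neq e$, the curve $p(\beta)$
is disjoint from $\alpha$. So $p(\beta)$ is not homotopic to $\beta$,
and (P) is excluded. Since $Y_j$ is connected, all of it lands on the
negative side.

The trace of the push is therefore an embedded product $Y \times I$ in
$F \times I$ that runs from one end to the other. Each of its
components contains a curve that is essential in $F$. Suppose that an
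annulus of $\del Y \times I$ has inessential boundary. Its two
boundary curves bound disks in the two ends of $F \times I$. Together
with the annulus these disks bound a ball. The ball contains no
component of $Y \times I$, and we add it to $Y \times I$ as a copy of
$D^2 \times I$. After finitely many such steps, the frontier of the
product consists of incompressible annuli. By Waldhausen
\cite[Section 3]{Wa} these are isotopic to vertical annuli. So the
product structure on $Y \times I$ extends to one on $F \times I$. The
return map of that structure is isotopic to $\phi$ and equals $p$ on
$Y$.
\end{proof}

We recall the statement to be proved.

\begin{qthm}[\ref{thm:numerical}]
Suppose that $\del F$ is empty or connected. Then the standard
splitting of $M$ is obtained, by zero or more stabilizations, from a
splitting of genus at most $3000\,t(M)$. If $M$ is hyperbolic, this
genus is at most $\Lambda\,\vol(M)$.
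\end{qthm}

\begin{proof}
If $\LL_0$ is empty then $2g+1 \leq 4r+1 \leq 3000t$ by (i), and there
is nothing to prove. So we assume that $s \geq 1$.

Let $A$ be a small disk about a vertex if $F$ is closed, and a thin
collar of $\del F$ otherwise. Let $B_j \subset Y_j$ be a small disk
about a node of $\FF_j$.

A regular neighborhood of $A \cup \TT$ is obtained from $A$ by adding
a collar. So we can choose disjoint arcs $a_e$, for $e \in \LL_0$,
with ends on $\del A$, such that $a_e$ runs once along $e$ and
otherwise stays close to $A \cup \TT$. In the same way we choose
disjoint arcs $b_e \subset Y_j$, for $e \in \LL_j$, with ends on $\del
B_j$, such that $b_e$ crosses $e$ once and otherwise stays close to
$\FF_j$. All the arcs $a_e$ miss the disks $B_j$ and $\phi(B_j)$, and
$A$ misses $Y \cup \phi(Y)$.

The arcs $a_e$ and $b_{e'}$ meet once if $e=e'$, and are disjoint
otherwise. By (iii), (iv) and Lemma~\ref{lem:vertical}, $a_e$ meets
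$\phi(b_{e'})$ only if $e = p(e')$.

Each edge of $\LL_0$ lands on the negative side of $F$. Hence
repeated pushes within $\LL_0$ move in a constant direction along a
stack, and $p$ has no cycles on $\LL_0$. We can therefore renumber
$\LL_0$ so that $p(e)$ comes before $e$ whenever both belong to
$\LL_0$. By (\ref{equ:intersection}), the disks $D(a_e)$ and $E(b_e)$
then have the intersection pattern required in
Lemma~\ref{lem:triangular}. The same is true when $e$ ranges over any
subset of $\LL_0$.

Let $\Sigma_j = \Sigma(B_1 \cup \dots \cup B_j)$, so that $\Sigma_1$
is the standard splitting. For $1 \leq i \leq j$, let $\Sigma_{j,i}$
be obtained from $\Sigma_j$ by cutting $W$ along the disks $E(b_e)$
with $e \in \LL_1 \cup \dots \cup \LL_i$. By
Lemma~\ref{lem:triangular}, each $\Sigma_{j,i}$ is a Heegaard
splitting. Put $m_j = |\LL_j| \geq 1$.

The $V$-side of $\Sigma_{j+1,j}$ is obtained from that of
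$\Sigma_{j,j}$ by attaching the one-handle $B_{j+1} \times
[\frac12,1]$. The $W$-side of $\Sigma_{j+1,j}$ is obtained from that
of $\Sigma_{j+1,j+1}$ by attaching $m_{j+1}$ one-handles. So
Lemma~\ref{lem:ST} gives
$$\Sigma_1 = \Sigma_{1,1} + m_1, \qquad
\Sigma_{j,j} + 1 = \Sigma_{j+1,j} = \Sigma_{j+1,j+1} + m_{j+1}.$$
Suppose that $\Sigma_1 = \Sigma_{j,j} + k$ with $k \geq 1$. Then
$$\Sigma_1 = \Sigma_{j+1,j+1} + (k-1+m_{j+1}),$$
and $k-1+m_{j+1} \geq 1$. By induction, $\Sigma_1$ is a stabilization
of $\Sigma_{s,s}$. By (i), the genus of $\Sigma_{s,s}$ is
$$2g + s - |\LL_0| \leq 5r+1 \leq 3000t.$$
The last sentence of the theorem follows from Theorem~\ref{thm:JT}.
\end{proof}

\begin{proof}[Proof of version 2]
A closed hyperbolic 3-manifold has only finitely many Heegaard
splittings of each genus, up to isotopy (see Li \cite{Li}). By the
Reidemeister--Singer theorem, those of genus at most
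$\Lambda\,\vol(M)$ have a common stabilization $\Sigma_0$, say of
genus $g_0$. By Theorem~\ref{thm:numerical}, a standard splitting of
genus $2g+1 \geq g_0$ is isotopic to $\Sigma_0 + (2g+1-g_0)$.

A fibration is determined up to isotopy by its cohomology class, the
Thurston norm of that class is $2g-2$, and the Thurston norm of $M$ is
nondegenerate \cite{Th}. So only finitely many fibrations have $2g+1 <
g_0$.
\end{proof}

\section{Proof of the Normal Generation Theorem}
\label{sec:normal}

\begin{qthm}[\ref{thm:normal}]
If $g > 16\,t(M)$, then the normal closure of $\phi$ in $\Mod(F)$
contains $\PMod(F)$. In particular, if $\phi$ is a pseudo-Anosov map
of a closed surface of genus $g$ and $g > \Lambda\,\vol(M)$, then
$\phi$ normally generates $\Mod(F)$.
\end{qthm}

\begin{proof}
By Theorem~\ref{thm:basic}, $\phi$ has a primitive pair. Since $g >
16$, part (2) of Assertion~\ref{sufficient} applies. If $\phi$ is
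pseudo-Anosov then $M$ is hyperbolic by Thurston's theorem, and
$\Lambda\,\vol(M) \geq 16\,t(M)$ by Theorem~\ref{thm:JT}.
\end{proof}

Version 2 follows because, as above, a closed hyperbolic manifold has
only finitely many fibrations with $g \leq \Lambda\,\vol(M)$. We give
two further consequences.

\begin{cor}
Let $\phi$ be a pseudo-Anosov map of a closed surface $F$ of genus
$g$, with mapping torus $M$.
\begin{enumerate}
\item In every nontrivial quotient of $\Mod(F)$, the image of $\phi$
has order at least $g/(\Lambda\,\vol(M))$.
\item If the Weil--Petersson translation length of $\phi$ is less than
$\sqrt g/(3\sqrt\pi\,\Lambda)$, then $\phi$ normally generates
$\Mod(F)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If the image has finite order $k$, then $\phi^k$ is not a normal
generator. Its mapping torus has volume $k\,\vol(M)$, so $g \leq
\Lambda k\,\vol(M)$.

(2) Let $\ell$ be the translation length. By Brock and Bromberg
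\cite{BB} (see also \cite{KM}),
$$\vol(M) \leq \tfrac32 \sqrt{2\pi(2g-2)}\;\ell \leq 3\sqrt{\pi
g}\;\ell.$$
Hence $\Lambda\,\vol(M) < g$.
\end{proof}

\begin{rmk}
The linear dependence on the volume cannot be improved in either
theorem. Farb, Leininger and Margalit \cite{FLM} showed that in every
genus $g \geq 2$ the Torelli group contains a pseudo-Anosov map whose
stretch factor $\lambda$ satisfies $\log \lambda < 4.127$. By Kojima
and McShane \cite{KM}, its mapping torus has volume at most
$3\pi(2g-2)\log\lambda < 78g$. This map is not a normal generator. Its
mapping torus has first Betti number $2g+1$, so the standard splitting
has minimal genus.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BS}
D.~Bachman and S.~Schleimer, \emph{Surface bundles versus Heegaard
splittings}, Comm. Anal. Geom. \textbf{13} (2005), 903--928.

\bibitem{BKSW}
H.~Baik, E.~Kin, H.~Shin and C.~Wu, \emph{Asymptotic translation
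lengths and normal generation for pseudo-Anosov monodromies of fibered
3-manifolds}, Algebr. Geom. Topol. \textbf{23} (2023), 1363--1398.

\bibitem{BB}
J.~Brock and K.~Bromberg, \emph{Inflexibility, Weil--Petersson
distance, and volumes of fibered 3-manifolds}, Math. Res. Lett.
\textbf{23} (2016), 649--674.

\bibitem{Ep}
D.~Eppstein, \emph{Dynamic generators of topologically embedded
graphs}, Proc. 14th ACM--SIAM Symposium on Discrete Algorithms (2003),
599--608.

\bibitem{FLM}
B.~Farb, C.~Leininger and D.~Margalit, \emph{The lower central series
and pseudo-Anosov dilatations}, Amer. J. Math. \textbf{130} (2008),
799--827.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{Jo}
J.~Johnson, \emph{Surface bundles with genus two Heegaard splittings},
J. Topol. \textbf{1} (2008), 671--692.

\bibitem{KR02}
T.~Kobayashi and Y.~Rieck, \emph{Morimoto's Conjecture for m-small
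knots}, arXiv preprint (2002).

\bibitem{KR08}
T.~Kobayashi and Y.~Rieck, \emph{Knot exteriors with additive Heegaard
genus and Morimoto's Conjecture}, Algebr. Geom. Topol. \textbf{8}
(2008), 953--969.

\bibitem{KR11}
T.~Kobayashi and Y.~Rieck, \emph{A linear bound on the tetrahedral
number of manifolds of bounded volume (after J\o rgensen and
Thurston)}, Contemp. Math. \textbf{560} (2011), 27--42.

\bibitem{KR14}
T.~Kobayashi and Y.~Rieck, \emph{Hyperbolic volume and Heegaard
distance}, Comm. Anal. Geom. \textbf{22} (2014), 247--268.

\bibitem{KM}
S.~Kojima and G.~McShane, \emph{Normalized entropy versus volume for
pseudo-Anosovs}, Geom. Topol. \textbf{22} (2018), 2403--2426.

\bibitem{LM}
J.~Lanier and D.~Margalit, \emph{Normal generators for mapping class
groups are abundant}, Comment. Math. Helv. \textbf{97} (2022), 1--59.

\bibitem{Li}
T.~Li, \emph{Heegaard surfaces and measured laminations, I: the
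Waldhausen conjecture}, Invent. Math. \textbf{167} (2007), 135--177.

\bibitem{LQ}
T.~Li and R.~Qiu, \emph{On the degeneration of tunnel numbers under a
connected sum}, Trans. Amer. Math. Soc. \textbf{368} (2016),
2793--2807.

\bibitem{MSS}
Y.~Moriah, S.~Schleimer and E.~Sedgwick, \emph{Heegaard splittings of
the form $H+nK$}, Comm. Anal. Geom. \textbf{14} (2006), 215--247.

\bibitem{ST}
M.~Scharlemann and A.~Thompson, \emph{Heegaard splittings of
$(\text{surface}) \times I$ are standard}, Math. Ann. \textbf{295}
(1993), 549--564.

\bibitem{Sc}
S.~Schleimer, \emph{The disjoint curve property}, Geom. Topol.
\textbf{8} (2004), 77--113.

\bibitem{So}
J.~Souto, \emph{The rank of the fundamental group of certain
hyperbolic 3-manifolds fibering over the circle}, Geom. Topol. Monogr.
\textbf{14} (2008), 505--518.

\bibitem{Th}
W.~Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer.
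Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem{Wa}
F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently
large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
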